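\documentclass[fleqn,12pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,slashed}

\newcommand{\dd}{{\rm d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\bb}{\bar\beta}

\title{Generalized parton distributions with exact polynomiality\\
in the light-front meson cloud model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the convolution formulas of the light-front meson-cloud model can
be completed to generalized parton distributions that obey polynomiality
exactly, with no change of the meson-baryon wave function. The bare hadrons are
assumed to have double distributions. We derive an explicit formula for the
missing region of the splitting functions and show that it is the only one
regular at zero skewness. For the exponential invariant-mass form factor the
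result holds for active mesons and baryons of any spin. For monopole and dipole
form factors it holds for the whole nucleon-pion component. The sum rules of the
model extend to all skewness, and for a class of bare distributions all
positivity bounds hold as well. The proof also completes a Gaussian wave
function that had been put forward as a case where no completion is possible.
\end{abstract}

\section{The meson cloud and Lorentz covariance}
\label{model}

The meson-cloud model~\cite{cloud} was extended to generalized parton
distributions (GPDs) by Pasquini and Boffi~\cite{PB1,PB2}. They obtained
convolution formulas in the DGLAP region $|x|>\xi$, and filled the ERBL region
$|x|<\xi$ with the overlap of three- and five-parton states. Lorentz covariance
requires the $x$-moments of a GPD to be polynomials in the skewness $\xi$ (for a
review, see Ref.~\cite{Diehl}), and a truncated Fock expansion does not enforce
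this. Polynomial convolutions have since been obtained from covariant diagrams,
for diquarks in Ref.~\cite{FC} and for the meson cloud by Gao et al.~\cite{Gao}.
The latter work replaces the light-front wave function by a nonlocal Lagrangian,
and treats the coupling to the meson but not to the baryon.

For light-front wave functions, polynomiality is known to be attainable when
they depend on the virtuality of the active particle~\cite{Pob,HM}. In the cloud
either particle can be active, and charge and momentum are conserved by letting
the form factor depend on the invariant mass of the pair~\cite{cloud}. M\"uller
argued that exponentials of this variable cannot give covariant
GPDs~\cite{Mu15}. He later derived general inversion formulas under analyticity
assumptions; in his example for a massive hadron they met an exponential growth,
which was removed by changing the wave function~\cite{Mu17}. Chouika et
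al.~\cite{CMMR} showed that a covariant extension is unique up to $D$-term-like
pieces and computed extensions numerically, also for Gaussian wave functions. To
our knowledge there has been no proof that an extension exists for the wave
functions of the cloud. We give one here.

The nucleon, of mass $M$, is a bare state with probability $Z$, plus
meson-baryon states with amplitudes~\cite{PB2}
\begin{equation}
\phi(y,{\bf k}_\perp)=-\frac{V(y,{\bf k}_\perp)}{\sqrt{y(1-y)}}\,\frac{G(S)}{S},
\qquad
S=\frac{{\bf k}_\perp^2+m^2}{y}+\frac{{\bf k}_\perp^2+\mu^2}{1-y}-M^2 .
\label{wf}
\end{equation}
Here $m>0$ and $y$ are the mass and momentum fraction of the active hadron,
meson or baryon, and $\mu>0$ is the mass of the spectator. The vertex $V$ is
local and conserves parity. Since no baryon in the cloud is lighter than the
nucleon,
\begin{equation}
m^2+\mu^2>M^2 .
\label{mass}
\end{equation}
We consider form factors such that, for some $\sigma>0$,
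\begin{equation}
\frac{G(S)}{S}=\int_0^\infty\dd a\,w(a)\,e^{-aS},\qquad |w(a)|\le Ca^\sigma .
\label{laplace}
\end{equation}
The exponential $G=e^{-a_0S}$ has $w=\theta(a-a_0)$, so every $\sigma$ is
allowed. The power law $G=(1+S/\Lambda^2)^{-\sigma}$ has
$w=\int_0^{\Lambda^2a}\dd s\,s^{\sigma-1}e^{-s}/\Gamma(\sigma)$ and also obeys
$|aw'(a)|\le Ca^\sigma$. Throughout, $C$ is a constant that may change from line
to line.

\section{The unpolarized splitting functions}
\label{split}

Let $p_1$ and $p_2$ be the initial and final nucleon momenta, $\Delta=p_2-p_1$
and $t=\Delta^2$. We write $v^+=n\cdot v$ with $n^2=0$, and normalize
$p_{1,2}^+=1\pm\xi$. We fix $t<0$, as is necessary for $\xi\ne0$. For each
flavor the quark correlator is
\begin{equation}
{\cal O}=\bar u(p_2)\left[\gamma^+(H+E)-\frac{E}{M}\right]u(p_1).
\label{def}
\end{equation}

The correlator of the active hadron, divided by its average plus-momentum $y$,
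has the form $\sum_rO_r{\cal H}_r$. For the pion $O=2y$ and
${\cal H}=H_\pi(x/y,\xi/y,t)/y$. For spin $1/2$ the $O_r$ are the Dirac and
Pauli bilinears, and the ${\cal H}_r$ are built in the same way from $H$ and
$E$. In general $O_r$ is polynomial in the momenta and homogeneous of degree
$d_r\ge1$ in $n$. We assume that the bare hadrons have integrable double
distributions~\cite{DD},
\begin{equation}
{\cal H}_r(x,y,\xi,t)=(-\partial_x)^{d_r-1}
\int_{|\beta'|+|\alpha'|\le1}\dd\beta'\dd\alpha'\,
\delta(x-\beta'y-\alpha'\xi)\,F_r(\beta',\alpha',t).
\label{bare}
\end{equation}
This defines ${\cal H}_r$ for all $y$, with support $|x|\le\max(|y|,|\xi|)$. We
omit the bare $D$-terms~\cite{PW}, which do not reach the DGLAP region. As in
Ref.~\cite{Gao}, the bare GPDs are evaluated at the nucleon's $t$. At $\xi=0$
this equals the momentum transfer between the on-shell active hadrons.

The wave function fixes the coefficient of ${\cal H}_r$ only for $y>|\xi|$. We
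first evaluate it there, then continue it to complex momentum fractions, and
finally construct it for $|y|\le|\xi|$.

\subsection{The region $|\xi|<y\le1$}
\label{outer}

The spectator has momentum $\ell$, with $\ell^2=\mu^2$ and $\ell^+=1-y$. Define
\begin{equation}
\zeta_{1,2}=\frac{y\pm\xi}{1-y},\qquad z_i=1+\zeta_i,\qquad
y_i=\frac{\zeta_i}{z_i},\qquad \hat n=\frac{n}{1-y}.
\end{equation}
The $y_i$ are the momentum fractions in the two wave functions, and
$\hat n\cdot p_i=z_i$. The variables $S_i$ and the on-shell momenta $q_i$ of the
active hadron are given by
\begin{equation}
y_iS_i=m^2-M^2-\mu^2+2p_i\cdot\ell,\qquad
q_i=p_i-\ell+\epsilon_i\hat n,\qquad \epsilon_i=\frac{y_iS_i}{2\zeta_i}.
\label{kin}
\end{equation}
With Eq.~(\ref{wf}), both convolution formulas, Eqs.~(7) and (8) of
Ref.~\cite{PB1}, take the form
\begin{equation}
\delta{\cal O}=\sum_r\int\dd y\,{\cal H}_r\,I_r,\qquad
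I_r=\int\frac{\dd^2\ell_\perp}{16\pi^3(1-y)}\,
\frac{G(S_1)G(S_2)}{y_1S_1\,y_2S_2}\;\bar u(p_2){\cal N}_ru(p_1),
\label{conv}
\end{equation}
where $\bar u{\cal N}_ru$ is the helicity sum of $V_2^*O_rV_1$.

We drop the index $r$. By Eq.~(\ref{kin}), ${\cal N}/(1-y)^d$ is a covariant
polynomial in $\ell$, $p_i$, $\hat n$ and $\hat n/\zeta_i$. Let $k$ be its degree
in $\ell$. For the $N\pi$ state with the $\gamma_5$ vertex one has $d=1$, and
${\cal N}/(1-y)$ is proportional to
\begin{align}
&(\zeta_1+\zeta_2)(M-\slashed\ell) &&\text{(active pion, $k=1$)},\nonumber\\
&2\slashed\ell-\mu^2\slashed{\hat n} &&\text{(Dirac coupling, $k=1$)},
\label{Npi}\\
&(\slashed\ell-\epsilon_2\slashed{\hat n})\,[\slashed{\hat n},\slashed\Delta]\,
(\slashed\ell-\epsilon_1\slashed{\hat n}) &&\text{(Pauli coupling, $k=2$)}.
\nonumber
\end{align}

Insert Eq.~(\ref{laplace}) twice, with parameters $a_1$ and $a_2$, and set
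$a=a_1+a_2$ and
\begin{equation}
\lambda_i=\frac{a_i}{y_i},\quad A=\lambda_1+\lambda_2,\quad
B=a_1z_1+a_2z_2,\quad L=A+B,\quad b_i=\frac{\lambda_i}{L}.
\end{equation}
The vector $K=\lambda_1p_1+\lambda_2p_2$ satisfies
$\hat n\cdot K=\lambda_1z_1+\lambda_2z_2=L$ and
\[
2K\cdot\ell=K^2/L+\mu^2L+L(\ell_\perp-K_\perp/L)^2 .
\]
For a constant numerator the transverse integral is therefore
$\pi e^{-\Phi}/L$, with
\begin{align}
\Phi&=(m^2-M^2-\mu^2)A+\mu^2L+\frac{M^2A^2-t\lambda_1\lambda_2}{L}
\label{Phi1}\\
&=m^2A+\mu^2B-M^2\frac{AB}{L}+|t|\frac{\lambda_1\lambda_2}{L}.
\label{Phi2}
\end{align}
A factor $\ell^\nu$ acts as $-\frac12\partial/\partial K_\nu$ on
$L^{-1}\exp(-K^2/L-\mu^2L)$. Give weight 1 to $K/L$ and weight 2 to $1/L$. Each
derivative raises the weight by at most 2 and adds at most one $\hat n$. The
Dirac equation then reduces every matrix to $\slashed{\hat n}$ or 1, so that
\begin{equation}
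I=(1-y)^{d-1}\,\bar u(p_2)\left[\gamma^+f^V+(1-y)f^S\right]u(p_1),\qquad
f^{V,S}=\frac{h^{V,S}}{1-y}.
\label{I}
\end{equation}
We call $f^{V,S}$ the splitting functions. Each $h^{V,S}$ is a finite linear
combination, with coefficients independent of $y$ and $\xi$, of integrals
\begin{equation}
h(\zeta_1,\zeta_2)=\int_0^\infty\dd a_1\dd a_2\,\frac{w(a_1)w(a_2)}{y_1y_2}\,
\zeta_1^{j_1}\zeta_2^{j_2}\,\frac{b_1^{l_1}b_2^{l_2}}{L^{1+l_0}}\,e^{-\Phi}.
\label{master}
\end{equation}
The exponents are integers with $l_i\ge0$, $l_1+l_2+2l_0\le2k$ and
$j_1+j_2\le k+d$. Equation~(\ref{master}) defines $h$ for all $|\xi|<y<1$, also
beyond the physical range of $\xi$ at the given $t$.

A \emph{regular completion} of $h$ is a family of distributions $f(y,\xi)$ in
$y$, for $|\xi|<1$, with support in $[-|\xi|,1]$ and the following properties:
\begin{itemize}
\item[(i)] $f=\theta(1-y)\,h/(1-y)$ for $y>|\xi|$;
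\item[(ii)] $\int\dd y\,y^\nu f$ is a polynomial in $\xi$ of degree at most
$\nu$, for $\nu=0,1,\dots$;
\item[(iii)] $\int\dd y\,\chi(y/\xi)f\to0$ as $\xi\to0$, for every smooth
$\chi$ of compact support.
\end{itemize}
Condition (iii) excludes terms that concentrate at $y=0$ as $\xi\to0$.

There is at most one regular completion. The difference of two is supported in
$|y|\le|\xi|$, so by (iii) its $\nu$th moment is $o(\xi^\nu)$. By (ii) that
moment vanishes, and a compactly supported distribution with no nonzero moment
is zero. This is a version of the known uniqueness statements~\cite{MS,CMMR}.
The rest of this section proves existence:

\medskip\noindent
\emph{For $t<0$, and under Eqs.~(\ref{mass}) and (\ref{laplace}), the integral
(\ref{master}) has a regular completion in each of two cases:}
\begin{itemize}
\item[(a)] \emph{$G$ is a power law with $2\sigma>k+d-3/2$, and
$j_1,j_2\ge-1$, $j_1+j_2\ge0$;}
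\item[(b)] \emph{$\sigma$ exceeds a finite number that depends only on $k$, $d$
and the exponents. This is always so for the exponential form factor.}
\end{itemize}

\subsection{The region of complex momentum fractions}
\label{complex}

At fixed $a_i$ the integrand of Eq.~(\ref{master}) is holomorphic for
$\re\zeta_i>0$, because $\re A$ and $\re B$ exceed $a$ there. However,
$\re\Phi$ can be negative in this domain, and the $a_i$ integrals can diverge.
The central observation is that this does not happen on the set
\begin{equation}
\zeta_1=\rho_1e^{i\varphi},\qquad \zeta_2=\rho_2e^{-i\varphi},\qquad
\rho_i>0,\quad|\varphi|<\pi/2,
\label{Omega}
\end{equation}
and that this set suffices to reconstruct a double distribution.

Since $\Phi$ is homogeneous in the $a_i$, take $a=1$ for the moment. With
$c=\cos\varphi$ and $s=\sin\varphi$,
\[
A=1+cP_++isP_-,\qquad B=1+cQ_++isQ_-,
\]
where $P_\pm=a_2/\rho_2\pm a_1/\rho_1$ and $Q_\pm=a_1\rho_1\pm a_2\rho_2$.
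These satisfy
\[
P_++Q_+\ge2,\qquad P_-Q_-\ge-(a_1-a_2)^2\ge-1,\qquad
P_+Q_--P_-Q_+=2(a_1-a_2).
\]
The second relation gives $\re(A^*B)\ge0$, hence $|b_1+b_2|=|A/L|\le1$.
Together the three relations give
\begin{align*}
[\im(A^*B)]^2&=s^2\,[Q_--P_-+2c(a_1-a_2)]^2\\
&\le s^2(P_-+Q_-)^2+4+4c(P_++Q_+)+4c^2\le|L|^2 .
\end{align*}
Write $A'=\re A$ and $B'=\re B$, and restore $a$. Then
\begin{equation}
\re\frac{AB}{L}=\frac{A'B'+[\im(A^*B)]^2/|L|^2}{A'+B'}
\le\frac{A'B'+a^2}{A'+B'}\le\min(A',B'),
\label{key}
\end{equation}
where the first step is an identity and the last uses $A',B'\ge a$.

For the term in $t$ we use $L/(\lambda_1\lambda_2)=z_1/\lambda_2+z_2/\lambda_1$
and
\[
\re\frac{z_1}{\lambda_2}
=\frac{c\rho_2+\rho_2^2+\rho_1\rho_2+c\rho_1\rho_2^2}{a_2|z_2|^2}
\ge\frac{a_2}{|\lambda_2|^2},
\]
together with the same relation for $1\leftrightarrow2$. Multiplication by
$|\lambda_1\lambda_2/L|^2$ gives
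\begin{equation}
\re\frac{\lambda_1\lambda_2}{L}\ge a_2|b_1|^2+a_1|b_2|^2\ge a\,(b-1)_+^2,
\qquad b=\max(|b_1|,|b_2|).
\label{tterm}
\end{equation}
Here $(\cdot)_+$ is the positive part, and we used $|b_1+b_2|\le1$.
Equations~(\ref{mass}), (\ref{Phi2}), (\ref{key}) and (\ref{tterm}) show that on
the set (\ref{Omega})
\begin{equation}
\re\Phi\ge\kappa\left[\re L+a\,(b-1)_+^2\right],\qquad \re L\ge2a,
\label{bound}
\end{equation}
with $\kappa>0$ depending only on the masses and on $t$. In the presence of
$e^{-\Phi}$, each factor $b_i$ thus costs at most $C(1+a^{-1/2})$, and each
$1/L$ at most $1/a$.

Now let $\alpha_1,\alpha_2>0$ with $\bb=\alpha_1+\alpha_2<1$, and put
$\beta=1-\bb$. The line
\begin{equation}
\zeta_1=\frac{\beta/2+i\tau}{\alpha_1},\qquad
\zeta_2=\frac{\beta/2-i\tau}{\alpha_2},\qquad \tau\in\mathbb R,
\label{line}
\end{equation}
lies in the set (\ref{Omega}). For a sufficiently large integer $J$ define
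\begin{equation}
F(\alpha_1,\alpha_2)=\int\frac{\dd\tau}{2\pi\alpha_1\alpha_2}\,{\cal D}g,\qquad
g=\frac{h}{(z_1z_2)^J},\qquad
{\cal D}=-1-z_1\partial_{z_1}-z_2\partial_{z_2},
\label{F}
\end{equation}
with the integral taken along this line. We claim that
\begin{equation}
\frac{g}{1-y}=\int\dd^2\alpha\,\delta(y-y_\alpha)F(\alpha)\quad
\text{for }|\xi|<y<1,\qquad y_\alpha=\beta+\xi(\alpha_2-\alpha_1).
\label{radon}
\end{equation}

At fixed $a_i$ this follows by the Laplace method of Refs.~\cite{Pob,Mu17}. By
Eq.~(\ref{Phi1}), $e^{-\Phi}$ is bounded in each domain
$\re\zeta_i\ge\varepsilon>0$, so the integrand of $g$ decays there like a high
power of $|z_1z_2|$. It is therefore the Laplace transform
$\int\dd^2v\,e^{-v\cdot z}\hat g(v)$ of a $C^1$ function supported in $v_i\ge0$.
This function and its gradient are $O(e^{(1+\varepsilon)(v_1+v_2)})$ for every
$\varepsilon>0$. Inserting $1=\int\dd u\,\delta(u-v\cdot z)$ and setting
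$v=u\alpha$ turns the Laplace transform into
\[
\int\dd^2\alpha\,\delta(1-\alpha\cdot z)\int_0^\infty\dd u\,u\,e^{-u}\hat g(u\alpha).
\]
On the other hand, ${\cal D}$ acts on $\hat g$ as $1+v\cdot\partial_v$, and the
$\tau$ integral produces $\delta(v_1/\alpha_1-v_2/\alpha_2)$. Equation~(\ref{F})
becomes $\int\dd u\,e^{-u}\partial_u[u\hat g(u\alpha)]$, which equals the inner
integral above. Since $1-\alpha\cdot z=(y_\alpha-y)/(1-y)$, this is
Eq.~(\ref{radon}) at fixed $a_i$.

It remains to integrate over the $a_i$. The delta function in Eq.~(\ref{radon})
keeps $\beta$ above some $\beta_0>0$. For $\beta\ge\beta_0$, on the line
(\ref{line}), the quantities $1/y_i$, $b_i$ and $\lambda_i/a_i$ are bounded,
while $\re L\ge a/(2\bb)$ and $\bb|z_i|\ge1/2$. Moreover
$z_i\partial_{z_i}\lambda_i=O(a)$ and $z_i\partial_{z_i}L=O(a|z_i|)$. The
operator ${\cal D}$ therefore costs at most a factor
$C(1+a/\bb)\,\bb\,(|z_1|+|z_2|)$. We use Eq.~(\ref{bound}) and rescale
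$a_i\to\bb a_i$. The $a_i$ integrals converge absolutely for $2\sigma>k-1$, and
for large $J$
\begin{equation}
|{\cal D}g|\le C\,\frac{\bb^{\,2J+2\sigma-k-d}}{|z_1z_2|},\qquad
|F|\le C\,\bb^{\,2J+2\sigma-k-d}\qquad(\beta\ge\beta_0).
\label{Fbound}
\end{equation}
The second bound follows from $\alpha_1\alpha_2|z_1z_2|\ge\beta^2/4+\tau^2$.
Fubini's theorem now gives Eq.~(\ref{radon}). We also see that $F/\bb^{\,2J}$ is
integrable at $\bb=0$, because $2\sigma>k+d-2$.

\subsection{The region $-|\xi|\le y\le|\xi|$}
\label{inner}

In this region the line $y_\alpha=y$ reaches the edge $\beta=0$, where $F$ may be
singular. We first control this edge. Put
\[
R=|\beta/2+i\tau|=\alpha_1\rho_1=\alpha_2\rho_2
=(1/\rho_1+1/\rho_2+2\cos\varphi)^{-1}.
\]
The derivatives $\vartheta_i=\rho_i\partial/\partial\rho_i$ at fixed $\varphi$
act as $\zeta_i\partial/\partial\zeta_i$ on holomorphic functions. Direct
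differentiation gives
\begin{gather}
\vartheta_iR=\alpha_iR,\qquad\vartheta_i\beta=\alpha_i\beta,\qquad
\vartheta_i\alpha_j=\alpha_j(\alpha_i-\delta_{ij}),
\label{theta}\\
\frac{\dd^2\alpha\,\dd\tau}{\alpha_1\alpha_2}
=2R^2\,\dd\varphi\,\frac{\dd\rho_1}{\rho_1}\frac{\dd\rho_2}{\rho_2}.
\label{measure}
\end{gather}
We shall show that there are an integer $p$ and a function $\eta$, with
$\eta(\varepsilon)\to0$ as $\varepsilon\to0$, such that
\begin{equation}
\left|\int\dd^2\alpha\,FW\right|\le\eta(\varepsilon)\,\|W\|,\qquad
\|W\|=\max_{i+j\le p}\,\sup|\vartheta_1^i\vartheta_2^jW|,
\label{edge}
\end{equation}
for every smooth $W(\alpha)$ that vanishes near $\beta=0$ and for
$\beta\ge\varepsilon$.

\emph{Case (a).} The operator $z_i\partial_{z_i}$ at fixed $a_i$ equals the same
operator at fixed $\lambda_i$, minus $\zeta_i^{-1}a_i\partial_{a_i}$. We
integrate the latter by parts, which replaces $w$ by $(a_iw)'/\zeta_i$. At fixed
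$\lambda_i$ one has $\sum_iz_i\partial_{z_i}L=L$, and
$|\partial\Phi/\partial L|\le C(1+b)^2$ by Eq.~(\ref{Phi1}). Hence ${\cal D}$
costs at most
\[
C\left[1+|L|(1+b)^2+\frac1{\rho_1}+\frac1{\rho_2}\right]
\le C|L|\left[\frac1a+(1+b)^2+\frac{ab}{a_1a_2}\right],
\]
where we used $1/\rho_i\le|\lambda_i|/a_i$. Equation~(\ref{bound}) then yields
\[
|{\cal D}g|\le C\,\frac{\rho_1^{j_1-1}\rho_2^{j_2-1}}{|z_1z_2|^{J-1}}
\int\dd a_1\dd a_2\,(a_1a_2)^{\sigma-1}a^{1/2-k}\,e^{-\kappa\re L/2}.
\]
By symmetry let $\rho_1\le\rho_2$. Since $R\le\rho_1$ and $j_1\ge-1$, we have
$R^2\rho_1^{j_1-1}\rho_2^{j_2-1}\le\rho_2^{j_1+j_2}$. Since
$\re L\ge2a+a_1\cos\varphi/\rho_1$, the $\varphi$ integral of the exponential is
at most $Ce^{-\kappa a}(\rho_1/a_1)^\delta$ for any $0<\delta\le1$. For small
$\delta$ the $a_i$ integrals converge, because $\sigma>0$ and $2\sigma>k-1/2$.
As $j_1+j_2\ge0$, for large $J$ we obtain
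\[
\int\dd^2\alpha\,|F|\le C\int_{\rho_1\le\rho_2}
\frac{\dd\rho_1}{\rho_1}\frac{\dd\rho_2}{\rho_2}\,
\frac{\rho_1^\delta}{1+\rho_2^2}<\infty .
\]
This proves Eq.~(\ref{edge}) with $p=0$.

\emph{Case (b).} Here we use the oscillation of $e^{-\Phi}$. Let ${\cal R}$ be
the ring of polynomials in $a_i^{\pm1}$, $\zeta_i$, $b_i$ and $1/L$. Because
$1/\zeta_i=Lb_i/a_i-1$, the integrand of ${\cal D}g$ is
$w(a_1)w(a_2)(z_1z_2)^{-J}$ times a finite sum of terms $L^\nu\Pi e^{-\Phi}$ with
$\Pi\in{\cal R}$. Their degrees do not depend on $J$. We now remove the positive
powers of $L$.

From $\vartheta_i\lambda_i=a_i-\lambda_i$ and $\vartheta_iL=a_iz_i-\lambda_i$ it
follows that $\vartheta_iL\in L{\cal R}$ and
$\vartheta_i{\cal R}\subset{\cal R}$. Modulo ${\cal R}$, Eq.~(\ref{Phi1}) gives
\[
\vartheta_1\Phi\equiv-Lb_1\left[m^2-M^2(1-b_1-b_2)^2+|t|\,b_2(1-b_1)\right].
\]
Since $L(1-b_1-b_2)=B\in{\cal R}$, we may set $b_2=1-b_1$. Thus
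\[
\vartheta_1\Phi\equiv-L\,X(b_1),\qquad\vartheta_2\Phi\equiv-L\,X(1-b_1),\qquad
X(u)=u\,[m^2+|t|(1-u)^2].
\]
The roots of $X(u)$ are $0$ and $1\pm im/\sqrt{|t|}$, and those of $X(1-u)$ are
$1$ and $\pm im/\sqrt{|t|}$. The two polynomials are coprime. By B\'ezout's
identity there are $U_0,U_1,U_2\in{\cal R}$ with
$L=U_0+U_1\vartheta_1\Phi+U_2\vartheta_2\Phi$. Therefore
\[
L^\nu\Pi e^{-\Phi}=-\sum_{i=1,2}\vartheta_i\left(L^{\nu-1}\Pi U_ie^{-\Phi}\right)
+L^{\nu-1}\Pi'e^{-\Phi},\qquad\Pi'\in{\cal R}.
\]
After finitely many steps only terms
$\vartheta_1^i\vartheta_2^j(\Pi_{ij}e^{-\Phi})$ with $\Pi_{ij}\in{\cal R}$
remain.

At fixed $a_i$ we integrate these derivatives by parts with the measure
(\ref{measure}). There are no boundary terms, since $W$ vanishes for small
$\rho_i$ and $(z_1z_2)^{-J}$ suppresses large $\rho_i$. Derivatives of $R^2$ and
of $(z_1z_2)^{-J}$ only produce bounded factors. By Eq.~(\ref{bound}), for large
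enough $\sigma$ the integral of $|w(a_1)w(a_2)\Pi_{ij}e^{-\Phi}|$ over the $a_i$
is bounded by a constant times a power of $|z_1z_2|$ that does not depend on
$J$. For large $J$, using $|z_i|^2\ge1+\tau^2/\alpha_i^2$, we find
\[
\left|\int\dd^2\alpha\,FW\right|\le C\|W\|\int_{\beta\le\varepsilon}
\frac{\dd^2\alpha\,\dd\tau}{\alpha_1\alpha_2|z_1z_2|^2}
\le C\|W\|\int_{\beta\le\varepsilon}\frac{\dd^2\alpha}{\bb}
=C\varepsilon\|W\|.
\]
This proves Eq.~(\ref{edge}) in case (b).

Let $\theta_\varepsilon$ be a fixed smooth function of $\beta/\varepsilon$, equal
to 0 for $\beta<\varepsilon$ and to 1 for $\beta>2\varepsilon$. By
Eq.~(\ref{theta}), $\|\theta_\varepsilon\|$ is bounded uniformly in
$\varepsilon$. Equation~(\ref{edge}) and Cauchy's criterion show that the edge
$\beta=0$ contributes a finite limit to $\int\theta_\varepsilon FW$ whenever $W$
is smooth up to that edge. The estimate (\ref{edge}) persists in the limit, up to
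a constant factor.

We must still restore the factor
\[
(z_1z_2)^J=\sum_{i,j=0}^J\binom Ji\binom Jj
\frac{(y+\xi)^i(y-\xi)^j}{(1-y)^{i+j}} .
\]
Plain multiplication would destroy polynomiality. We avoid this by subtracting a
Taylor polynomial at the point $y_0=\xi(\alpha_2-\alpha_1)/\bb$, which lies in
$[-|\xi|,|\xi|]$. For a smooth test function $\chi$ let
$\chi_{ij}(y)=(y+\xi)^i(y-\xi)^j\chi(y)$. The completion is
\begin{align}
&\int\dd y\,f(y,\xi)\chi(y)=\lim_{\varepsilon\to0}
\int\dd^2\alpha\;\theta_\varepsilon\,F(\alpha)\,W_\chi(\alpha),
\label{final}\\
&W_\chi=\sum_{i,j=0}^J\binom Ji\binom Jj\frac{1}{(1-y_\alpha)^{i+j}}
\Bigg[\chi_{ij}(y_\alpha)-\sum_{l<i+j}\chi_{ij}^{(l)}(y_0)
\frac{(y_\alpha-y_0)^l}{l!}\Bigg].
\label{W}
\end{align}

To verify this, note that $1-y_\alpha=\bb(1-y_0)$ and
$y_\alpha-y_0=\beta(1-y_0)$. The term $i=j=0$ of Eq.~(\ref{W}) is
$\chi(y_\alpha)$. By Taylor's formula every other term is its binomial
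coefficients times
\begin{equation}
\left(\frac{\beta}{\bb}\right)^{i+j}\int_0^1\dd u\,
\frac{(1-u)^{i+j-1}}{(i+j-1)!}\;
\chi_{ij}^{(i+j)}\big(y_0+u(y_\alpha-y_0)\big).
\label{rem}
\end{equation}
Thus $W_\chi$ is smooth up to $\beta=0$ and is $O(\bb^{-2J})$ at $\bb=0$. By
Eqs.~(\ref{Fbound}) and (\ref{edge}) the limit (\ref{final}) exists. It defines a
distribution of order at most $2J+p$ with support in $[-|\xi|,1]$.

If $\chi$ is supported in $y>|\xi|$, the subtractions vanish and
Eq.~(\ref{radon}) gives (i).

If $\chi=y^\nu$, then $\chi_{ij}^{(i+j)}$ is a homogeneous polynomial of degree
$\nu$ in $y$ and $\xi$. Its argument in Eq.~(\ref{rem}) is linear in $\xi$, and
the prefactor does not depend on $\xi$. So $W_\chi$ is a polynomial in $\xi$ of
degree at most $\nu$, and the same holds for the limit. This is (ii).

Finally, take the test function $\chi(y/\xi)$. The terms $\chi_{ij}(y_\alpha)$ in
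Eq.~(\ref{W}) are supported in $\beta\le C|\xi|$. Their norm is bounded uniformly
in $\xi$, by Eq.~(\ref{theta}) and $y_\alpha/\xi=\beta/\xi+\alpha_2-\alpha_1$.
They contribute $O(\eta(C|\xi|))$. In each subtraction, $\chi_{ij}^{(l)}(y_0)$ is
$\xi^{i+j-l}$ times a smooth function of $(\alpha_2-\alpha_1)/\bb$, with
$l<i+j$. The subtractions therefore contribute $O(\xi)$. This is (iii), and the
proof is complete. By uniqueness, the result depends neither on $J$ nor on the
cutoff function.

\section{Results}
\label{results}

Let $f_r^{V,S}$ now denote the completed splitting functions. The nucleon GPDs
are $H=ZH^{\rm bare}+\delta H$ and $E=ZE^{\rm bare}+\delta E$, with
\begin{align}
\delta H+\delta E&=\sum_r\int\dd y\,(1-y)^{d_r-1}f_r^V(y,\xi,t)\,
{\cal H}_r(x,y,\xi,t),\nonumber\\
\delta E&=-M\sum_r\int\dd y\,(1-y)^{d_r}f_r^S(y,\xi,t)\,{\cal H}_r(x,y,\xi,t).
\label{gpd}
\end{align}
The sums include all meson-baryon states and both choices of the active hadron.
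The integrals cover $-|\xi|\le y\le1$, and the formulas apply for all $x$.

With the exponential form factor, case (b) covers every term, whatever the spins.
With a power law, case (a) covers the three numerators (\ref{Npi}). Indeed, the
first two contain no negative power of $\zeta_i$. In the third the
$\epsilon_1\epsilon_2$ term vanishes, and each single $\epsilon_i$ is multiplied
by $\hat n\cdot\Delta=\zeta_2-\zeta_1$, so that $j_i\ge-1$ and $j_1+j_2\ge0$. The
whole $N\pi$ component is thus covered for $\sigma>3/4$, which includes the
monopole and the dipole. For an active pion and a spectator $\Delta$, with the
derivative at the vertex taken as $p_i-\ell$, one has $k=3$ and $j_i\ge0$. This
term is covered for $\sigma>5/4$, which includes the dipole.

\emph{Support and polynomiality.} The GPDs (\ref{gpd}) vanish for $|x|>1$. For
$|x|>|\xi|$ only $y\ge|x|$ contributes, so they coincide with the light-front
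convolution (\ref{conv}). By Eq.~(\ref{bare}), the moment
$\int\dd x\,x^\nu{\cal H}_r$ is a homogeneous polynomial in $y$ and $\xi$ of
degree $\nu+1-d_r$, or zero if this number is negative. Property (ii) then gives
\begin{equation}
\deg_\xi\int\dd x\,x^\nu(H+E)\le\nu,\qquad
\deg_\xi\int\dd x\,x^\nu E\le\nu+1 .
\label{poly}
\end{equation}
By time reversal the $O_r$ can be chosen so that ${\cal H}_r$ and $h_r^{V,S}$ have
the same definite parity in $\xi$. Uniqueness transfers this parity to the
completions, so the polynomials are even. These are the full polynomiality
conditions, including the cancellation of the highest power between $H$ and $E$.
As always, a $D$-term~\cite{PW} can be added to $H$ and subtracted from $E$.

\emph{Sum rules.} At $\xi=0$ one has $y_0=0$ and $\chi_{ij}=y^{i+j}\chi$, so all
subtractions in Eq.~(\ref{W}) vanish. The splitting functions are then the usual
ones, with no $\delta(y)$ terms. The parton distributions, with their number and
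momentum sum rules, are those of the standard cloud model. By Eq.~(\ref{poly})
and evenness, the integrals $\int\dd x\,H$, $\int\dd x\,E$ and
$\int\dd x\,x(H+E)$ do not depend on $\xi$. The form-factor sum rules and the
moment entering the angular-momentum sum rule therefore take their $\xi=0$ values
at every skewness.

\emph{Continuity.} Smearing ${\cal H}_r$ in $x$ gives a smooth function of $y$,
so Eq.~(\ref{gpd}) always defines a distribution in $x$. For $\xi\ne0$ the
integral in Eq.~(\ref{bare}) equals
$|\xi|^{-1}\int\dd\beta'F_r(\beta',(x-\beta'y)/\xi,t)$. Suppose that $F_r$,
extended by zero, has $2J+p+d_r-1$ continuous derivatives in $\alpha'$, and that
$F_r$ and these derivatives are bounded by an integrable function of $\beta'$.
Then $\delta H$ and $\delta E$ are continuous in $x$, also at $x=\pm\xi$. Their
values there are the limits of Eq.~(\ref{conv}), and the construction does not
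force them to vanish.

\emph{Positivity.} The positivity bounds involve only $|x|>|\xi|$, so the
completion preserves every bound obeyed by Eq.~(\ref{conv}). There is also a
simple sufficient condition for all of them. Restore the average nucleon momentum
$P^+$. For quarks, the bounds of Ref.~\cite{PobPos} state that ${\cal O}/P^+$ is
a positive semidefinite kernel in the nucleon momenta and helicities, at fixed
$(1-x)P^+$. Suppose that, for $|\xi|<x<y$, each bare correlator
$\sum_rO_r{\cal H}_r$ is the unit matrix in helicity times a sum of terms
\begin{equation}
\frac{\psi(x_1)\psi(x_2)}{(1-t/m_V^2)^\nu},\qquad
x_{1,2}=\frac{x\pm\xi}{y\pm\xi},
\label{class}
\end{equation}
with $\psi$ real, $0<m_V\le2M$ and $\nu=0,1,\dots$. At fixed $\ell$ and
$(1-x)P^+$, the fraction $x_i$ depends on $p_i$ only. Apart from the pole factor,
each term of Eq.~(\ref{conv}) is then an integral, with a positive measure, of a
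function of the initial state times the conjugate function of the final state.
The pole factor is also a positive kernel, because
\[
\frac{1}{m_V^2-t}=\sum_{j\ge0}\frac{(4M^2-m_V^2)^j}{[(p_1+p_2)^2]^{j+1}},\qquad
\frac{1}{(p_1+p_2)^2}=\int\frac{\dd^3{\bf v}}{4\pi|{\bf v}|}\,
e^{-v\cdot p_1}e^{-v\cdot p_2},
\]
with $v^0=|{\bf v}|$. Products of positive kernels are positive, which proves the
bounds. Antiquarks are treated in the same way.

Both hadrons of the $N\pi$ state admit such inputs. For the pion one may take
$H\propto x_1(1-x_1)x_2(1-x_2)$, whose double distribution is given in
Ref.~\cite{CMMR2}, times a $\rho$-meson pole. For the bare nucleon one may take
$E=0$ and $H\propto(1-x)^3/(1-\xi^2)^2$ times a dipole. Its double distribution
is proportional to $(1-\beta')^2-\alpha'^2$ for $\beta'>0$, and
$\psi\propto(1-x_i)^{3/2}$. With these inputs the $N\pi$ model satisfies
polynomiality and all positivity bounds together.

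\emph{Two scalar examples.} The first checks the notion of regular completion
against covariant perturbation theory. For $G=1$ and vanishing exponents, the
substitution $\lambda_i=L\alpha_i$ turns Eq.~(\ref{master}) into
\[
\frac{h}{1-y}=\int\dd^2\alpha\,
\frac{\delta(y-y_\alpha)}{m^2\bb+\mu^2\beta-M^2\beta\bb-t\alpha_1\alpha_2}.
\]
Taken for all $y$, the right-hand side is the Feynman triangle diagram. It
satisfies (i)--(iii), so it is the regular completion.

The second is the pure Gaussian wave function $e^{-a_0S}$, without energy
denominator. Its overlap is $h/(1-y)$ with $h\propto e^{-\Phi}/L$ and
$a_1=a_2=a_0$. Here Eq.~(\ref{mass}) can be weakened to $M\le m+\mu$. Indeed,
$m^2A'+\mu^2B'\ge(m+\mu)^2A'B'/(A'+B')$, so Eqs.~(\ref{key}) and (\ref{tterm})
give
\[
\re\Phi\ge-M^2a_0+2a_0|t|\,(b-1)_+^2 .
\]
At fixed $a_i$ this is all that case (b) needs for Eq.~(\ref{edge}). For
$\beta\ge\beta_0$ one has $\Phi=\mu^2B+O(1)$, which gives Eq.~(\ref{Fbound}) for
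every $\sigma$. A regular completion therefore exists for all $t<0$. The case
$m=\mu=M/2$ is the example presented in Ref.~\cite{Mu15} as unusable. The two
extension methods tried there fail, but a polynomial extension exists as a
distribution.

\section{Conclusions}

The invariant-mass form factors of the light-front meson-cloud model are
compatible with exact polynomiality. The reason is the bound (\ref{bound}), which
holds in every meson-baryon channel because $m^2+\mu^2>M^2$.
Equations~(\ref{F}) and (\ref{final}) determine the splitting functions for
$|y|\le|\xi|$ from the same wave function that gives the parton distributions,
with no new parameter. Equation~(\ref{gpd}) then replaces the separate
constructions for the three regions of $x$, for both the meson and the baryon
coupling.

The result has definite limits. The bare GPDs must have double distributions, so
the valence-quark inputs of Ref.~\cite{PB1} would themselves have to be completed
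first. They are evaluated at the nucleon's $t$; the variant with
$(q_2-q_1)^2$ in its place is not treated. For $|y|\le|\xi|$ the splitting
functions are shown to be distributions of finite order, and continuity of the
GPDs is proved only for sufficiently smooth inputs. An active $\Delta$ is covered
for exponential and steep power-law form factors, but not for the dipole. The
$D$-term remains free, and no numerical evaluation has been attempted.

\begin{thebibliography}{99}

\bibitem{cloud} V.R. Zoller, Z. Phys. C 53 (1992) 443;
H. Holtmann, A. Szczurek and J. Speth, Nucl. Phys. A 596 (1996) 631;
J. Speth and A.W. Thomas, Adv. Nucl. Phys. 24 (1998) 83.

\bibitem{PB1} B. Pasquini and S. Boffi, \emph{Generalized parton distributions in
a meson cloud model}, Nucl. Phys. A 782 (2007) 86.

\bibitem{PB2} B. Pasquini and S. Boffi, Phys. Rev. D 73 (2006) 094001,
hep-ph/0601177.

\bibitem{Diehl} M. Diehl, Phys. Rep. 388 (2003) 41.

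\bibitem{FC} A. Freese and I.C. Clo\"et, Phys. Rev. C 101 (2020) 035203.

\bibitem{Gao} Z. Gao, F. He, C.-R. Ji, W. Melnitchouk, Y. Salamu and P. Wang,
\emph{Nonlocal chiral contributions to generalized parton distributions of the
proton at nonzero skewness}, arXiv:2406.03412.

\bibitem{Pob} P.V. Pobylitsa, Phys. Rev. D 67 (2003) 034009, hep-ph/0210150.

\bibitem{HM} D.S. Hwang and D. M\"uller, Phys. Lett. B 660 (2008) 350;
D. M\"uller and D.S. Hwang, arXiv:1407.1655.

\bibitem{Mu15} D. M\"uller, \emph{Covariance constraints for light front wave
functions}, arXiv:1512.07999.

\bibitem{Mu17} D. M\"uller, \emph{Double distributions and generalized parton
distributions from the parton number conserved light front wave function overlap
representation}, arXiv:1711.09932.

\bibitem{CMMR} N. Chouika, C. Mezrag, H. Moutarde and J. Rodr\'iguez-Quintero,
Eur. Phys. J. C 77 (2017) 906, arXiv:1711.05108.

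\bibitem{DD} D. M\"uller, D. Robaschik, B. Geyer, F.-M. Dittes and
J. Ho\v{r}ej\v{s}i, Fortsch. Phys. 42 (1994) 101;
A.V. Radyushkin, Phys. Rev. D 59 (1999) 014030.

\bibitem{PW} M.V. Polyakov and C. Weiss, Phys. Rev. D 60 (1999) 114017.

\bibitem{MS} D. M\"uller and A. Sch\"afer, Nucl. Phys. B 739 (2006) 1.

\bibitem{PobPos} P.V. Pobylitsa, Phys. Rev. D 66 (2002) 094002.

\bibitem{CMMR2} N. Chouika, C. Mezrag, H. Moutarde and J. Rodr\'iguez-Quintero,
Phys. Lett. B 780 (2018) 287, arXiv:1711.11548.

\end{thebibliography}

\end{document}
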